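\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Rigidity in the Schwarz Lemma on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese showed that a function from the polydisk $\D^n$ to the disk which
attains equality in the infinitesimal Schwarz lemma on an open set is the
transfer function of a symmetric unitary matrix. We show that the open
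set may be replaced by a finite set depending only on $n$, with a linear
stability estimate. It may also be replaced by a single point at which
equality holds to order greater than $2\lfloor n/2\rfloor$, and this
order is optimal. On the bidisk we determine all sets which force
equality everywhere; the smallest have three points.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map $f:\D\to\D$ satisfies $(1-|z|^2)|f'(z)|\le 1-|f(z)|^2$,
and one point of equality is enough to make $f$ an automorphism. The
inequality carries over to the polydisk (see \cite[p.~179]{RUD}). If
$f:\D^n\to\D$ is holomorphic and $f_i=\partial f/\partial z_i$, then the
\emph{defect}
\[
\delta_f(z)=1-|f(z)|^2-\sum_{i=1}^n(1-|z_i|^2)\,|f_i(z)|
\]
is nonnegative. Following Knese \cite{KN}, we call $f$ \emph{extremal}
if $\delta_f\equiv0$, and we write $X(f)$ for the zero set of $\delta_f$.
Let $E_z=\diag(z_1,\dots,z_n)$.

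\begin{theorem}[Knese]\label{knese}
A holomorphic $f:\D^n\to\D$ is extremal if and only if
\begin{equation}\label{form}
f(z)=A+C^tE_z(I-DE_z)^{-1}C
\end{equation}
for some symmetric unitary
$U=\left(\begin{smallmatrix}A&C^t\\ C&D\end{smallmatrix}\right)$ on
$\C\oplus\C^n$. Such functions are rational and inner. Moreover, $f$ is
extremal as soon as $X(f)$ has an interior point.
\end{theorem}

(In \cite{KN} the function depends on all of its variables. The general
case follows by adjoining an identity block to $U$.)

For $n\ge2$ one point of equality no longer suffices, and Knese asked how
much equality is needed. Apart from the open set condition, he proved
that on the bidisk it is enough for $X(f)$ to contain two intersecting
balanced disks. Both hypotheses involve a continuum of points. Our first
theorem says that finitely many will do, in every dimension, and that
near equality at these points puts $f$ near a function of the form
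(\ref{form}).

\begin{theorem}\label{thm1}
Let $\Omega\subset\D^n$ have positive Lebesgue measure. There are
$\varepsilon>0$ and constants $C_r$, $0<r<1$, with the following
property. Let $E\subset\Omega$ be any set, for instance a finite one,
which comes within $\varepsilon$ of every point of $\Omega$. Then for
every holomorphic $f:\D^n\to\D$ there is an extremal $F$ with
\[
\sup_{r\D^n}|f-F|\le C_r\sup_E\delta_f\qquad(0<r<1).
\]
In particular, $f$ has the form (\ref{form}) if and only if $\delta_f=0$
on $E$.
\end{theorem}

The linear rate cannot be improved, since on compact sets $\delta_f$ is
bounded by a multiple of the distance from $f$ to any extremal function.

The classical one-point statement can also be recovered, provided that
the point is counted with the right multiplicity.

\begin{theorem}\label{thm2}
Let $f:\D^n\to\D$ be holomorphic and let $P\in\D^n$. Then $f$ has the form
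(\ref{form}) if and only if
\[
\delta_f(z)=o\bigl(|z-P|^{2\lfloor n/2\rfloor}\bigr)\qquad(z\to P).
\]
If exactly $p\le n-2$ of the derivatives $f_i(P)$ vanish, the exponent
may be replaced by $2+2\lfloor p/2\rfloor$. For all $n\ge2$ and
$0\le p\le n-2$, the statement becomes false if $o$ is replaced by $O$.
\end{theorem}

For $n=1$ this is the classical equality case. At a point where no
partial derivative vanishes, $o(|z-P|^2)$ is enough in every dimension.
Neither theorem assumes that $f$ is rational, inner, or in the
Schur-Agler class.

\begin{definition}
A set $E\subset\D^n$ is \emph{forcing} if every holomorphic
$f:\D^n\to\D$ with $E\subset X(f)$ is extremal. Let $N(n)$ be the least
cardinality of a forcing set.
\end{definition}

On the bidisk the forcing sets can be described completely. Write
$d(\zeta,\ell)$ for the signed hyperbolic distance from $\zeta\in\D$ to
an oriented geodesic $\ell$.

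\begin{theorem}\label{thm3}
A set $E\subset\D^2$ fails to be forcing if and only if there are
oriented geodesics $\ell_1,\ell_2$ such that
$d(z_1,\ell_1)=d(z_2,\ell_2)$ for all $z\in E$. In particular, the three
points $(\frac12,0)$, $(-\frac12,0)$, $(\frac i2,0)$ form a forcing set,
and $N(2)=3$.
\end{theorem}

In general we prove $\frac12\lfloor n^2/4\rfloor\le N(n)<\infty$. The
proof of theorem (\ref{thm1}) uses compactness, so it gives no explicit
upper bound for $n\ge3$. We have not determined the order of growth of
$N(n)$.

Several ideas below are borrowed. Taking square roots of the $f_i$,
polarizing, and extracting a lurking isometry is the method of \cite{KN}.
A rational inner function is known to be determined among Schur functions
by finitely many data (see \cite[Chapter 5]{RUD} and \cite{SCH}). Lemma
(\ref{jet}) is a quantitative form of this fact, proved by the positivity
device of Burns and Krantz \cite{BK} and Chelst \cite{CH}. The degree two
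disks in proposition (\ref{twojet}) are of the kind used by Kosi\'nski
\cite{KO} to solve the three point Pick problem; see also \cite{KM}. For
$n=2$, theorem (\ref{thm2}) can be deduced from the description of the
left inverses of the diagonal in \cite[Chapter 11]{PICK}. Inequalities
for higher derivatives in the Schur-Agler class, a different extension of
the Schwarz lemma, appear in \cite{ADR}.

Sections 2, 3 and 4 contain the proofs of theorems (\ref{thm1}),
(\ref{thm2}) and (\ref{thm3}). Section 5 gives the examples behind the
sharpness assertion and the lower bound for $N(n)$. It also answers a
question from \cite{KN} about continuity up to the boundary.

\section{Proof of theorem (\ref{thm1})}

Let $\|h\|_r$ be the supremum of $|h|$ on $r\D^n$. Let $[h]_d$ be the
largest modulus of a Taylor coefficient of $h$ at $0$ of degree at most
$d$. For automorphisms $\phi$ of $\D$ and $\Phi$ of $\D^n$ we have
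\begin{equation}\label{inv}
\delta_{\phi\circ f\circ\Phi}=\bigl(|\phi'\circ f|\,\delta_f\bigr)\circ\Phi .
\end{equation}
If $F$ is given by (\ref{form}) and $G=(I-DE_z)^{-1}C$, then
$U(1,E_zG)=(F,G)$, and as in \cite{KN},
\begin{equation}\label{model}
F_i=G_i^2,\qquad
1-F(z)\overline{F(w)}=\sum_i(1-z_i\bar w_i)\,G_i(z)\overline{G_i(w)}.
\end{equation}

\begin{lemma}\label{jet}
\textup{(a)} If $B$ is a Blaschke product of degree at most $d$ and
$\phi:\D\to\D$ is holomorphic, then
$\|\phi-B\|_r\le C(d,r)\,[\phi-B]_d$.

\textup{(b)} If $F$ is extremal and $f:\D^n\to\D$ is holomorphic, then
$\|f-F\|_r\le C(n,r)\,[f-F]_n$.
\end{lemma}

\begin{proof}
(a) We may assume that $B=\prod_{j=1}^d(\lambda-a_j)/(1-\bar a_j\lambda)$.
Put $q=\prod(1-\bar a_j\lambda)$, $k=(B-\phi)q^2$ and
$\epsilon=[\phi-B]_d$. On the circle $\lambda^{-d}q^2=|q|^2\bar B$, so
\[
\re(\lambda^{-d}k)=|q|^2\re(1-\phi\bar B)\ge0\quad\text{a.e.}
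\]
Write $k=k_0+\lambda^dk_1$, where $k_0$ is the Taylor polynomial of
degree $d$. Then $|k_0|\le C\epsilon$ on $\overline\D$. So $k_1$ is a
bounded holomorphic function with $k_1(0)=0$ and $\re k_1\ge-C\epsilon$,
which gives $\|k_1\|_r\le 2C\epsilon r/(1-r)$. Finally $|q|\ge(1-r)^d$ on
$r\D$.

(b) For $\tau\in\T^n$, the function $F(\lambda\tau)$ is the transfer
function of a unitary on $\C\oplus\C^n$, hence a Blaschke product of
degree at most $n$. Part (a) gives the estimate on $r\T^n$, and the
maximum principle gives it on $r\D^n$.
\end{proof}

When no first derivative of $F$ vanishes, the Taylor polynomial of degree
two is enough. It will matter that the constant does not depend on how
small these derivatives are.

\begin{prop}\label{twojet}
Let $F$ be extremal with $F(0)=0$. Suppose that $F_i(0)\ne0$ and
$|F_{ij}(0)|\le K|F_i(0)|$ for all $i,j$. Then every holomorphic
$f:\D^n\to\D$ satisfies
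\[
\|f-F\|_r\le C(n,K,r)\,[f-F]_2 .
\]
\end{prop}

\begin{proof}
Rotate the variables so that $F_i(0)=\gamma_i^2$ with $\gamma_i>0$, and
let $\Gamma=\diag(\gamma_i)$. After conjugating $U$ by a diagonal matrix
of signs, we have $A=0$ and $C=\gamma$. Unitarity gives $|\gamma|=1$ and
$D\gamma=0$, and $W=D+\gamma\gamma^t$ is a symmetric unitary fixing
$\gamma$. The matrix $T=\Gamma^{-1}W\Gamma$ satisfies $\bar TT=I$. Its
entries $F_{ij}(0)/(2F_i(0))+\gamma_j^2$ are bounded in terms of $K$.
Let $V=\{c\in\C^n:Tc=\bar c\}$. Every $v\in\C^n$ can be written as
$c+ic'$ with $c,c'\in V$ and $|c|+|c'|\le C|v|$: take
$c=(v+\overline{Tv})/2$.

For $c\in V$ with $\max|c_i|\le\frac12$, define $\psi:\D\to\D^n$ and
$\mu$ by
\[
\psi_i(\lambda)=\lambda\,\frac{\lambda+c_i}{1+\bar c_i\lambda},
\qquad \mu=\gamma^t\Gamma c .
\]
Since $W\Gamma c=\Gamma\bar c$ and $\gamma^tW=\gamma^t$, the number $\mu$
is real, and
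\[
U\begin{pmatrix}1+\mu\lambda\\ \lambda^2\gamma+\lambda\Gamma c\end{pmatrix}
=\begin{pmatrix}\lambda^2+\mu\lambda\\ \gamma+\lambda\Gamma\bar c\end{pmatrix}.
\]
The lower entry on the left is $E_{\psi(\lambda)}$ times the lower entry
on the right. Therefore
$F(\psi(\lambda))=\lambda(\lambda+\mu)/(1+\mu\lambda)$, a Blaschke
product of degree two.

Let $h=f-F=\sum h_d$ be the homogeneous expansion and let
$\epsilon=[h]_2$. Then $[h\circ\psi]_2\le C\epsilon$, so lemma
(\ref{jet})(a) gives $[h\circ\psi]_n\le C\epsilon$. The coefficient of
$\lambda^d$ in $h\circ\psi$ is $h_d(c)+O([h]_{d-1})$. Hence if $d\le n$
and $[h]_{d-1}\le C\epsilon$, then $|h_d(c)|\le C\epsilon|c|^d$ on $V$.
The polarization formula bounds the symmetric $d$-linear form of $h_d$ on
$V$, and the decomposition $v=c+ic'$ then gives $[h]_d\le C\epsilon$. By
induction $[h]_n\le C\epsilon$, and lemma (\ref{jet})(b) applies.
\end{proof}

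\begin{proof}[Proof of theorem (\ref{thm1})]
For $f(0)=0$, let $\eta(f)\le1$ be the infimum of $\|f-F\|_{1/2}$ over
extremal $F$ with $F(0)=0$. By normal families the infimum is attained.
It suffices to find $\varepsilon$ and $C$ such that
\begin{equation}\label{goal}
\eta(f)\le C\sup_E\delta_f .
\end{equation}
Indeed, lemma (\ref{jet})(b) then gives the estimate for every $r$. To
remove the condition $f(0)=0$, compose $f$ and $F$ with an automorphism
sending $0$ to $a$. This multiplies $\delta_f$ by at least $(1-|a|^2)/4$,
and it multiplies $\|f-F\|_r$ by at most $(1-|a|^2)/(1-r)^2$.

Suppose that (\ref{goal}) fails. Then there are $\frac1k$-dense sets
$E^{(k)}\subset\Omega$ and functions $f=f^{(k)}$ with $f(0)=0$,
$\eta=\eta(f)>0$, and $\delta_f\le\eta/k$ on $E^{(k)}$. We suppress $k$
and pass to subsequences freely. The symbols $O$ and $o$ refer to
$k\to\infty$, and for functions they are locally uniform. We shall find
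extremal functions within $o(\eta)$ of $f$. These can be made to vanish
at $0$ by an automorphism within $o(\eta)$ of the identity, so this
contradicts the definition of $\eta$.

\emph{Step 1: discarding variables.} Let $F$ attain the infimum. By lemma
(\ref{jet})(b), $f-F=O(\eta)$. Each $F_i$ is a polynomial of degree at
most $2n$ divided by $\det(I-DE_z)^2$, and
$(1-r)^n\le|\det(I-DE_z)|\le2^n$ on $r\D^n$. So
$\|F_i\|_r\le C_r\|F_i\|_{1/2}$. Put $\tau_i=\max(\|F_i\|_{1/2},\eta)$.
We may assume that $f_i/\tau_i$ converges to a holomorphic function
$\varphi_i$, and that $\tau_i/\eta$ converges in $[1,\infty]$. If
$\tau_i/\eta\to\infty$, then $\|\varphi_i\|_{1/2}=1$.

Let $\mathcal I=\{i:\varphi_i\not\equiv0\}$. For $i\notin\mathcal I$ we
have $\tau_i=O(\eta)$ and $f_i=o(\eta)$. Setting these variables equal to
zero changes $f$, its derivatives, and $\delta_f$ by $o(\eta)$. So we may
assume that $f$ depends only on the variables in $\mathcal I$, and that
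$\delta_f=o(\eta)$ on $E^{(k)}$, locally uniformly. In particular
$\mathcal I$ is not empty.

\emph{Step 2: the defect is small on a ball.} Choose a closed ball
$\mathcal B\subset\D^n$ which meets $\Omega$ in positive measure and on
which no $\varphi_i$, $i\in\mathcal I$, vanishes. On $\mathcal B$, let
$g_i$ be a holomorphic square root of $f_i$ (so $g_i=0$ for
$i\notin\mathcal I$), and put
\[
\Delta(z,w)=1-f(z)\overline{f(w)}-\sum_i(1-z_i\bar w_i)\,g_i(z)\overline{g_i(w)} .
\]
We compare this with (\ref{model}). If $\tau_i=O(\eta)$, then $g_i$ and
$G_i$ are both $O(\sqrt\eta)$. Otherwise
$g_i=\pm G_i\,(1+O(\eta/\tau_i))$ and $G_i=O(\sqrt{\tau_i})$. In both
cases $g_i(z)\overline{g_i(w)}-G_i(z)\overline{G_i(w)}=O(\eta)$.

Hence $\Delta/\eta$ is bounded and holomorphic in $(z,\bar w)$, and we
may assume that it converges with all derivatives inside
$\mathcal B\times\mathcal B$. Since $\Delta(z,z)=\delta_f(z)$, the limit
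restricted to the diagonal is a real analytic function vanishing on
$\Omega\cap\operatorname{int}\mathcal B$. It is therefore zero. Thus
$\delta_f$ and each of its derivatives are $o(\eta)$ inside $\mathcal B$.

Now regard $f$ as a function of the variables in $\mathcal I$ alone. Move
the center of $\mathcal B$, and the value of $f$ there, to the origin,
and rotate the variables. These automorphisms stay in a compact set, so
it is enough to approximate the new function. By (\ref{inv}) it
satisfies $f(0)=0$ and
\begin{equation}\label{good}
\alpha_i:=f_i(0)\ge\eta/C,\qquad |f_{ij}(0)|\le C\alpha_i ,
\end{equation}
and the derivatives of $\delta_f$ at $0$ of order at most two are
$o(\eta)$.

\emph{Step 3: a nearby symmetric unitary.} Let $\gamma_i=\sqrt{\alpha_i}$,
$\Gamma=\diag(\gamma_i)$, $\Lambda=1\oplus\Gamma$, and
\[
D_{ij}=\frac{f_{ij}(0)}{2\gamma_i\gamma_j},\qquad
U=\begin{pmatrix}0&\gamma^t\\ \gamma&D\end{pmatrix},\qquad N=I-U^*U .
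\]
Near $0$ we have $\delta_f=|a|^2-|b|^2$, where $g_i=\sqrt{f_i}$ and
\[
a=(1,E_zg)=\Lambda(1,z)+O(|z|^2),\qquad
b=(f,g)=U\Lambda(1,z)+O(|z|^2).
\]
So the Taylor coefficients of $1$, $z_j$, $\bar z_i$ and $\bar z_iz_j$ in
$\delta_f$ are the entries of $\Lambda N\Lambda$. Hence
$\Lambda N\Lambda=o(\eta)$. By (\ref{good}), $N$ and
$\Lambda^{-1}N\Lambda$ are $o(1)$, and $\Lambda U\Lambda^{-1}$ is
bounded.

The matrix $U'=U(I-N)^{-1/2}$ is unitary. It is symmetric, because each
$U(\bar UU)^j$ is. Writing $(1-t)^{-1/2}=1+t\chi(t)$, we get
\[
\Lambda(U'-U)\Lambda=(\Lambda U\Lambda^{-1})(\Lambda N\Lambda)\,
\chi(\Lambda^{-1}N\Lambda)=o(\eta).
\]
In terms of the blocks of $U'$, this says
\[
A'=o(\eta),\quad C_i'=\gamma_i\bigl(1+o(\eta)/\alpha_i\bigr),\quad
\gamma_iD'_{ij}\gamma_j=\tfrac12f_{ij}(0)+o(\eta).
\]
Since $|f_{ij}(0)|\le C\min(\alpha_i,\alpha_j)$, it follows that
$(C_i')^2=\alpha_i+o(\eta)$ and
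$C_i'D_{ij}'C_j'=\frac12f_{ij}(0)+o(\eta)$. So the extremal function
$\tilde F$ defined by $U'$ has $[f-\tilde F]_2=o(\eta)$. This remains true
after composing $\tilde F$ with an automorphism within $o(\eta)$ of the
identity to make $\tilde F(0)=0$. By (\ref{good}), proposition
(\ref{twojet}) applies with $K$ independent of $k$. It gives
$f-\tilde F=o(\eta)$, which is the desired contradiction.
\end{proof}

\section{Proof of theorem (\ref{thm2})}

The idea is to remove the variables whose derivatives do not vanish at
$P$. This leaves a matrix valued function of the other variables, whose
defect vanishes to an order smaller by two.

We first describe the functions which arise. Write
$z=(x,y)\in\D^\nu\times\D^p$ with $\nu\ge2$. Let $\gamma\in\R^\nu$ be a
unit vector with positive entries and let $\Gamma=\diag(\gamma_i)$. Let
$R$ be a matrix whose columns are an orthonormal basis of
$\gamma^\perp\subset\C^\nu$. Given a holomorphic function $S$ on $\D^p$
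with values in the symmetric $(\nu-1)\times(\nu-1)$ contractions, set
\[
g=(I-RS(y)R^tE_x)^{-1}\gamma,\qquad F_S(x,y)=\gamma^tE_xg,
\]
\[
\Theta(y,c)=|c|^2-|S(y)c|^2-\sum_{j=1}^p(1-|y_j|^2)
\Bigl|c^t\frac{\partial S}{\partial y_j}c\Bigr| .
\]
The symmetric contraction
$\left(\begin{smallmatrix}0&\gamma^t\\ \gamma&RSR^t\end{smallmatrix}\right)$
maps $(1,E_xg)$ to $(F_S,g)$. With $c=R^tE_xg$, this gives
\[
1-|F_S|^2-\sum_i(1-|x_i|^2)|g_i|^2=|c|^2-|Sc|^2 .
\]
So $F_S$ maps into $\D$. Also $\partial F_S/\partial x_i=g_i^2$ and
$\partial F_S/\partial y_j=c^t(\partial S/\partial y_j)c$. Thus
\begin{equation}\label{FS}
\delta_{F_S}(x,y)=\Theta(y,R^tE_xg).
\end{equation}
The expansion of $F_S$ in $x$ begins
\begin{equation}\label{expand}
\gamma^t\Gamma x+(R^t\Gamma x)^tS(y)(R^t\Gamma x)+O(|x|^3).
\end{equation}

By (\ref{inv}) we may take $P=0$. Apart from its sharpness assertion,
which is proved in section 5, theorem (\ref{thm2}) is contained in the
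following statement.

\begin{prop}
Let $f:\D^n\to\D$ be holomorphic, let $p$ be the number of $i$ with
$f_i(0)=0$, and let $m=\min(1+\lfloor p/2\rfloor,\lfloor n/2\rfloor)$.
Suppose that $\delta_f(tv)=o(t^{2m})$ as $t\downarrow0$, for every $v$ in
a nonempty open subset of $\C^n$. Then $f$ is extremal.
\end{prop}

\begin{proof}
We use induction on $n$.

\emph{Step 1: the matrix function.} We have $\delta_f(0)=0$. After
normalizing, we may assume that $f(0)=0$, that $f_i(0)=\gamma_i^2>0$ for
$i\le\nu=n-p$, and that $\sum\gamma_i^2=1$. Write $z=(x,y)$ as above. For
$w\in\D^p$, the map $\zeta\mapsto f(\zeta,\dots,\zeta,\zeta w)$ has
derivative $1$ at the origin, so it is the identity. It follows that
$f(\zeta,\dots,\zeta,y)=\zeta$ for all $\zeta$ and $y$. If $\nu=1$ we are
done. So assume $\nu\ge2$, in which case $m=1+\lfloor p/2\rfloor$.

At the points $(\zeta,\dots,\zeta,y)$ we have $\sum_{i\le\nu}f_i=1$ and
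$\sum_{i\le\nu}|f_i|\le1$. So each of these $f_i$ is real there, hence
constantly equal to $\gamma_i^2$. The Hessian of $f$ in $x$ at $(0,y)$
therefore annihilates $(1,\dots,1)$. This means that $f$ has the expansion
(\ref{expand}) for some holomorphic symmetric matrix function $S$. Define
$\Theta$ from $S$ as above. Note that $f_j=O(|x|^2)$ for $j>\nu$.

The square roots $g_i$ of $f_i$, $i\le\nu$, have an expansion
$g=\gamma+RSR^t\Gamma x+q(x,y)+O(|x|^3)$ with $q$ quadratic in $x$. Using
$\gamma^tR=0$, we find for real $s$
\[
Q(x,y):=\lim_{s\to0}\frac{\delta_f(sx,y)}{s^2}
=\Theta(y,R^t\Gamma x)-2\re\gamma^tq(x,y).
\]
Hence
\begin{equation}\label{average}
2\,\Theta(y,R^t\Gamma x)=Q(x,y)+Q(ix,y).
\end{equation}
In particular $\Theta\ge0$, so $S(y)$ is a contraction.

\emph{Step 2: the lowest order terms of $f_j$.} Let $2d_j$ be the order
of vanishing of $f_j$ at $0$, and let $P_j$ be its lowest homogeneous
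part. Let $J=\{j>\nu:d_j\le m\}$. We claim that for $j\in J$, the number
$d_j$ is an integer and $P_j$ is homogeneous of degree exactly two in $x$.

Take a small ball $\mathcal V$ of directions $v$ for which the hypothesis
holds, and on which $P_j\ne0$ whenever $f_j\not\equiv0$. For
$v\in\mathcal V$ and small $t>0$, the $f_j(tv)$ have square roots
\[
g_j(tv)=\sum_{k\in d_j+\{0,1,2,\dots\}}g_j^{(k)}(v)\,t^k ,
\]
where $g_j^{(k)}$ is holomorphic on $\mathcal V$ and homogeneous of
degree $k$. (Put $g_j=0$ if $f_j\equiv0$.) Expand $a=(1,E_zg)$ and
$b=(f,g)$ in the same way, in powers $k\in\frac12\mathbb Z$, $k\ge0$. Then
$\delta_f(tv)=\sum\Delta_{k,l}(v,v)t^{k+l}$, where
\[
\Delta_{k,l}(v,v')=\langle a^{(k)}(v),a^{(l)}(v')\rangle
-\langle b^{(k)}(v),b^{(l)}(v')\rangle .
\]
Replacing $v$ by $e^{i\theta}v$, for small $\theta$, multiplies
$\Delta_{k,l}(v,v)$ by $e^{i(k-l)\theta}$. So the hypothesis gives
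$\Delta_{k,l}(v,v)=0$ for $k+l\le2m$. By polarization,
$\Delta_{k,l}(v,v')=0$ for $k,l\le m$ and $v,v'\in\mathcal V$. There is
therefore a linear map sending $a^{(k)}(v)$ to $b^{(k)}(v)$ for all
$k\le m$ and $v\in\mathcal V$. If $L$ is its lower right $n\times n$
block, then $g^{(k)}=LE_vg^{(k-1)}$ for $0<k\le m$. Consequently, for
$k\le m$, we have $g^{(k)}=0$ if $k$ is not an integer, and
\[
g^{(k)}(v)=(LE_v)^kg^{(0)},\qquad g^{(0)}=(\gamma,0),
\]
if it is.

Draw an arrow $i\to i'$ when $L_{i'i}\ne0$. Then $g_j^{(k)}$ is a sum
over walks $i_0\to\dots\to i_k=j$ with $i_0\le\nu$, each contributing a
nonzero multiple of $v_{i_0}\cdots v_{i_{k-1}}$. Let $j\in J$. There is
such a walk of length $d_j$. In a shortest one, $i_s$ is at distance
exactly $s$ from $\{1,\dots,\nu\}$. So distinct shortest walks contribute
distinct monomials, and each monomial contains exactly one $x$ variable.
There is no cancellation, so $d_j$ is the shortest length and
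$g_j^{(d_j)}$ is linear in $x$. Since $P_j=(g_j^{(d_j)})^2$, the claim
follows.

\emph{Step 3: $\Theta$ vanishes to high order.} Let $\mathcal G$ be the
connected open set of $v=(\xi,\omega)\in\C^\nu\times\C^p$ with
$P_j(v)\ne0$ for all $j\in J$. It is invariant under $\xi\mapsto i\xi$.
Let $\tilde\delta$ be $\delta_f$ with the terms indexed by $j>\nu$,
$j\notin J$, omitted. These $f_j$ vanish to order at least $2m+1$, so
$\tilde\delta(tv)=o(t^{2m})$ for $v\in\mathcal V$. For $j\in J$, step 2
gives
\[
f_j(st\xi,t\omega)=s^2t^{2d_j}\bigl(P_j(v)+t\,h_j(s,t,v)\bigr)
\]
with $h_j$ holomorphic. Hence $\Psi(s,t,v)=\tilde\delta(st\xi,t\omega)$
is real analytic in a neighborhood of $\R\times\{0\}\times\mathcal G$.
Its Taylor coefficients in $t$ of order at most $2m$ vanish when
$(s\xi,\omega)\in\mathcal V$, and so they vanish identically.

The coefficient of $s^2$ in $\Psi$ is therefore $O(t^{2m+1})$. It differs
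from $Q(t\xi,t\omega)$ by terms coming from the omitted $f_j$, which are
also $O(t^{2m+1})$. By (\ref{average}),
\begin{equation}\label{small}
\Theta(t\omega,R^t\Gamma\xi)=O(t^{2m-1}),
\quad\text{locally uniformly for }(\xi,\omega)\in\mathcal G .
\end{equation}

\emph{Step 4: $\Theta\equiv0$ and $S$ is inner.} If $p=0$, then
(\ref{small}) already says that $S$ is unitary. So let $p\ge1$. By
Takagi's factorization and the maximum principle, we can choose $R$ so
that $S(y)$ is the direct sum of an identity matrix and a symmetric
$r\times r$ matrix of norm less than $1$. The first summand contributes
nothing to $\Theta$. For this step we discard it, together with the
corresponding columns of $R$, and we assume $r\ge1$.

For a unitary $V$ and a nonzero $e\in\R^r$, put $S_V=V^tSV$ and
\[
\varphi=e^t(I+S_V)(I-S_V)^{-1}e,\qquad c(y)=V(I-S_V(y))^{-1}e .
\]
Then $\re\varphi=|c|^2-|Sc|^2>0$ and
$\partial\varphi/\partial y_j=2c^t(\partial S/\partial y_j)c$. So
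$u=(\varphi-1)/(\varphi+1)$ maps $\D^p$ to $\D$, and
\[
\delta_u(y)=4\,|\varphi(y)+1|^{-2}\,\Theta(y,c(y)).
\]

The map $(\xi,\omega)\mapsto R^t\Gamma\xi$ is onto $\C^r$, and the image
of $\mathcal G$ omits only a proper algebraic subset. As $e$ varies,
$c(0)$ runs through a real form of $\C^r$. So for a dense set of $e$ we
have $c(0)=R^t\Gamma\xi_0$ with $(\xi_0,\omega_0)\in\mathcal G$. For
$\omega$ near $\omega_0$ and small $t$, we can write
$c(t\omega)=R^t\Gamma\xi$ with $\xi$ near $\xi_0$. Then (\ref{small})
gives
\[
\delta_u(t\omega)=O(t^{2m-1})=o\bigl(t^{2\lfloor p/2\rfloor}\bigr).
\]
By the induction hypothesis $u$ is extremal. By continuity, this holds
for all $V$ and $e$.

Given $y$ and $c\ne0$, choose $V$ so that $V^{-1}(c+\overline{S(y)c})$ is
real. Then
\[
e:=(I-S_V(y))V^{-1}c=V^{-1}(c+\overline{S(y)c})-2\re(V^tS(y)c)
\]
is real and nonzero, and $c(y)=c$. Hence $\Theta\equiv0$.

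Now take $V=I$. Each $u$ is a nonconstant inner function, so $\re\varphi$
has radial limit $0$ almost everywhere on $\T^p$. Thus the diagonal
entries of the positive matrix $(I-S^*)^{-1}(I-S^*S)(I-S)^{-1}$ tend to
zero. It follows that the radial limit $S(\tau)$ is unitary for almost
every $\tau\in\T^p$.

\emph{Step 5: $f=F_S$.} For almost every $\tau\in\T^p$, the matrix
$S(\tau)$ is unitary and every Taylor coefficient of $f$ in $x$ has a
radial limit at $\tau$. For such $\tau$, the functions
$f(\cdot,\rho\tau)$ converge as $\rho\uparrow1$ to a map $\D^\nu\to\D$.
This map has the same Taylor polynomial of degree two as
$F_S(\cdot,\tau)$, which is extremal and has nonzero first derivatives at
$0$. By proposition (\ref{twojet}) the two are equal. (If $p=0$, this
already says $f=F_S$.) So for each $x$, the bounded holomorphic functions
$f(x,\cdot)$ and $F_S(x,\cdot)$ have the same radial limits almost
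everywhere. Hence $f=F_S$, and $\delta_f\equiv0$ by (\ref{FS}).
\end{proof}

\section{Proof of theorem (\ref{thm3})}

We transfer to the upper half plane $\HH$, where the defect is a positive
multiple of $\im f-\sum(\im z_i)|f_i|$. Up to automorphisms in each
variable, the sets $\{d(z_1,\ell_1)=d(z_2,\ell_2)\}$ are copies of
\[
\Sigma=\{z\in\HH^2:z_1/z_2>0\}.
\]
The function $\sqrt{z_1z_2}$ is not rational, so it is not extremal. It
sends $(s\zeta,\zeta/s)$ to $\zeta$ for every $s>0$, so its defect
vanishes on $\Sigma$. Thus no subset of a copy of $\Sigma$ is forcing.

Conversely, let $f:\HH^2\to\HH$ be non-extremal with $X(f)\ne\emptyset$.
Then $f$ depends on both variables. We must show that $X(f)$ lies in a
copy of $\Sigma$. An \emph{extreme disk} is the range of a map
$\zeta\mapsto(M_1\zeta,M_2\zeta)$ with $M_i\in SL_2(\R)$ and
$f(M_1\zeta,M_2\zeta)=\zeta$. By \cite[Section 3]{KN}, $X(f)$ is the
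disjoint union of the extreme disks. By Agler's theorem
\cite[Chapter 11]{PICK}, there are Hilbert space valued maps $u_1,u_2$
with
\begin{equation}\label{agler}
f(z)-\overline{f(w)}=\sum_{i=1}^2(z_i-\bar w_i)\langle u_i(z),u_i(w)\rangle .
\end{equation}

\begin{lemma}\label{two}
If $M$ and $N$ are distinct extreme disks, then
\begin{equation}\label{kappa}
I=\kappa_1N_1^{-1}M_1+\kappa_2N_2^{-1}M_2
\end{equation}
with $\kappa_1,\kappa_2$ real and nonzero. The matrices $N_i^{-1}M_i$ are
not scalar, and they have the same fixed points, which lie in
$\R\cup\{\infty\}$. If $M_1$ and $M_2$ fix $\infty$, then $u_1$ and $u_2$
are constant on the disk $M$.
\end{lemma}

\begin{proof}
Let $(c_i,d_i)$ be the bottom row of $M_i$, and put
$v_i(\zeta)=u_i(M_1\zeta,M_2\zeta)/(c_i\zeta+d_i)$. Define $v_i'$ from
$N$ in the same way. With $\hat\zeta=(\zeta,1)^t$, equation (\ref{agler})
gives
\[
\det(\hat\zeta,\hat{\bar\omega})=\sum_i\langle v_i(\zeta),v_i'(\omega)\rangle
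\det(N_i^{-1}M_i\hat\zeta,\hat{\bar\omega}).
\]
The same identity for $N=M$ shows that $(v_1,v_2)$ is a constant unit
vector, which proves the last assertion. It also follows that
(\ref{kappa}) holds with $\kappa_i=\re\langle v_i,v_i'\rangle$.

If $\kappa_2=0$, then $|\kappa_1|=1$ and so $v_2=0$. Taking $w$ in the
disk $M$ in (\ref{agler}) then gives $f(z)=M_1^{-1}z_1$, which is
excluded. Likewise $\kappa_1\ne0$. So the two matrices have the same
eigenvectors. If one were scalar, both would be, and the disks would
coincide. A fixed point in $\HH$ would give a point common to the two
disks.
\end{proof}

Suppose now that some extreme disks have all their matrices fixing
$\infty$. Their graphs $\{(M_1\zeta,M_2\zeta,\zeta)\}$ then lie on real
affine lines, whose direction vectors $(p_1,p_2,1)$ have $p_i>0$. By the
lemma, any two of these lines meet or are parallel.

\begin{lemma}\label{lines}
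No two of these lines are parallel, and no three are coplanar.
\end{lemma}

\begin{proof}
Otherwise we have two parallel or three coplanar lines. Their projections
to the $z$ variables are distinct, so their plane is the graph of a real
affine function $l(z)=s_0+s_1z_1+s_2z_2$. Let $u_i^a$ be the constant
value of $u_i$ on the disk $a$. For $z$ in the disk $a$ and $w$ in the
disk $b$, equation (\ref{agler}) reads
$\sum(z_i-\bar w_i)(\langle u_i^a,u_i^b\rangle-s_i)=0$. If $a\ne b$, the
vectors $z-\bar w$ span $\C^2$. Hence
\[
\langle u_i^a,u_i^b\rangle=s_i\quad(a\ne b),\qquad
\sum_ip_i^a\bigl(|u_i^a|^2-s_i\bigr)=0 .
\]
For parallel lines this gives $\sum p_i|u_i^a-u_i^b|^2=0$. Among three
coplanar lines there are two, $a$ and $b$, for which $|u_i^a|^2\le s_i$
and $|u_i^b|^2\le s_i$ with the same $i$, say $i=1$. Then $u_1^a=u_1^b$
has squared norm $s_1$. So $|u_2^a|^2=|u_2^b|^2=s_2$, and $u_2^a=u_2^b$.

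In either case $u^a=u^b$ for two distinct disks. For fixed $z$, the
identity
\[
f(z)-l(\bar w)=\sum_i(z_i-\bar w_i)\langle u_i(z),u_i^a\rangle
\]
is affine in $\bar w$ and holds on both disks, so it holds for all
$w\in\C^2$. Taking $\bar w=z$ gives $f=l$, which is extremal.
\end{proof}

\begin{proof}[Proof of theorem (\ref{thm3})]
Normalize one extreme disk to be $(I,I)$. If there is no other, we are
done. Otherwise fix a second one, $M$. We may conjugate $f$ by any element
of $SL_2(\R)$, acting on both variables and on the values. If $M_1$ had
only one fixed point, moving it to $\infty$ would produce parallel lines.
So $M_1$ and $M_2$ have the same two real fixed points.

Let $N$ be any third extreme disk, and put $a=M_1$, $b=N_1^{-1}$. By
lemma (\ref{two}), $M_2=xI+sa$ with $x\ne0$, and $N_2^{-1}=yI+tb$ with
$t\ne0$. Substituting these in (\ref{kappa}) gives a linear relation
among $I,a,b,ba$ in which $b$ has the nonzero coefficient $\kappa_2tx$.
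Such a relation implies that $a$ and $b$ commute, or that
$(b-\mu I)(a-\lambda I)=0$ for some scalars $\lambda,\mu$. In both cases
these non-scalar $2\times2$ matrices have a common eigenvector.

Move this common fixed point to $\infty$. The three disks now give three
lines which meet pairwise and are not coplanar, by lemma (\ref{lines}).
So the lines pass through one point. This says that the $N_i$ fix both
fixed points of the $M_i$. Moving those points to $0$ and $\infty$, we
see that every extreme disk consists of points $(p_1\zeta,p_2\zeta)$ with
$p_i>0$. Hence $X(f)\subset\Sigma$.

Finally we return to $\D$. A level set of $d(\cdot,\ell)$ is an arc of a
line or circle which meets $\T$. So no such set contains $\frac12$,
$-\frac12$ and $\frac i2$, and the three stated points are forcing. Two
points $z,w$ are never forcing, since we can take $\ell_i$ through $z_i$
and $w_i$.
\end{proof}

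\section{Examples and a Curiosity}

\subsection{Example: The Orders in Theorem (\ref{thm2}) Are Optimal}

Let $\theta:\D^p\to\D$ be holomorphic and let $\nu\ge2$. Take
$S=\theta\oplus I_{\nu-2}$ in section 3. Exactly $p$ first derivatives of
$F_S$ vanish at the origin. By (\ref{FS}),
\[
\delta_{F_S}(x,y)=|c_1(x,y)|^2\,\delta_\theta(y),
\]
where $c_1$ is a nonzero linear form in $x$ plus $O(|x|^2)$. For $\nu=2$
and $\gamma_1=\gamma_2$, this function is
\[
F_S=\frac{x_1+x_2-2\theta(y)x_1x_2}{2-\theta(y)(x_1+x_2)} .
\]
Start from $\theta=0$ (no variables) or $\theta(y)=y/2$ (one variable),
and iterate the case $\nu=2$. For every $p$ we obtain a non-extremal
$\theta$ on $\D^p$ with $\delta_\theta=O(|y|^{2\lfloor p/2\rfloor})$. One
more step, with $\nu=n-p$, gives a non-extremal function on $\D^n$ whose
defect is $O(|z|^{2+2\lfloor p/2\rfloor})$. For $p=n-2$ the exponent is
$2\lfloor n/2\rfloor$.

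\subsection{Example: Forcing Sets Need Quadratically Many Points}

We work on $\HH^n$. Split the indices into sets of sizes
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, with indicator vectors $a$
and $b$. For a real $\lfloor n/2\rfloor\times\lceil n/2\rceil$ matrix $B$,
put
\[
K=\begin{pmatrix}0&B\\ B^t&0\end{pmatrix},\qquad
u=(K+ibb^t+E_z)^{-1}a,\qquad f=-a^tu .
\]
Then $f_j=u_j^2$ and $\im f=|b^tu|^2+\sum(\im z_j)|u_j|^2$. So $f$ maps
into $\HH$, and
\[
X(f)=\{b^tu=0\}=\{q_B=0\},\qquad q_B(z)=b^t(K+E_z)^{-1}a .
\]
The expansion of $q_B$ at infinity begins with $-\sum B_{jk}/(z_jz_k)$,
so $f$ is not extremal if $B\ne0$. Conjugation by $I\oplus(-I)$ shows
that $q_{-B}=-q_B$.

Now let $E$ be a set with $2|E|<\lfloor n^2/4\rfloor$. The Borsuk-Ulam
theorem, applied to the odd map $B\mapsto q_B|_E$ on the unit sphere,
gives $B\ne0$ with $E\subset X(f)$. Therefore
$N(n)\ge\frac12\lfloor n^2/4\rfloor$.

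\subsection{Extremal Functions on the Closed Polydisk}

Knese observed that an extremal function on the bidisk which depends on
both variables has no continuous extension to the closure. He left the
higher dimensional case open. The same statement holds for all $n$.

\begin{prop}
An extremal function which extends continuously to $\overline\D^{\,n}$
depends on only one variable.
\end{prop}

\begin{proof}
Suppose that $f$ is continuous on $\overline\D^{\,n}$ and depends on
$z_1$ and $z_2$. By (\ref{form}), $f$ is fractional linear in each
variable. So for $z'\in\T^{n-1}$, the function $f(\cdot,z')$ is a
Blaschke product of degree at most one. By continuity its degree does not
depend on $z'$, and the degree is one because $f$ depends on $z_1$. In
the same way, $f$ has degree one in $z_2$.

Write $f(z_1,z')=\omega(z_1-a)/(1-\bar az_1)$, where $a\in\D$ and
$\omega\in\T$ depend continuously on $z'\in\T^{n-1}$. The quotient
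\[
\frac{f_1(0,z')}{f(1,z')}=(1-|a|^2)\,\frac{1-\bar a}{1-a}
\]
has a continuous logarithm. So $f_1(0,z')$ winds once around the origin
as $z_2$ traverses $\T$. By continuity, so does $f_1(0,rz')$ for $r$ near
$1$. But $f_1=G_1^2$ on $\D^n$ by (\ref{model}), so this winding number
is even, a contradiction.
\end{proof}

\end{document}
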